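# Nonexistence and exact multiplicity for laminar flow in a porous pipe

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steady flow through a circular pipe with uniform suction or injection at the wall is described by a classical similarity reduction of the Navier–Stokes equations. The outcome is a singular third-order boundary value problem with one parameter, the wall Reynolds number. Computations from the 1960s indicate two solutions for injection and weak suction, none on an interval of moderate suction, and four for strong suction.

We prove these three statements. The solution set consists of exactly three analytic curves. The first has a single fold, located where the wall shear vanishes, and it is separated from the other two by a gap for which we give explicit bounds. At large suction the problem is singularly perturbed, and we resolve its layers by rescaling. Our estimates are uniform in a complex shooting parameter, so they yield the exact number of solutions as well as their asymptotics.

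## 1. Introduction

Flows in ducts with permeable walls occur in membrane filtration, heat pipes, transpiration cooling, and solid rocket motors. The basic model was introduced by Berman [1] for a plane channel, and by Yuan and Finkelstein [16] for a circular pipe. In the latter case, fluid of kinematic viscosity $\nu$ crosses the wall $r=a$ with constant normal velocity $V$ and without slip. One seeks a steady axisymmetric velocity field without swirl, of the form

$$
v_r=\frac{2\nu}{r}F(x),\qquad v_z=-\frac{4\nu z}{a^2}F'(x),\qquad x=\frac{r^2}{a^2}.
$$

The Navier–Stokes equations then reduce to

$$
xF'''+(1-F)F''+(F')^2=K \tag{1.1}
$$

for $F\in C^3[0,1]$, subject to

$$
F(0)=0,\qquad F(1)=R,\qquad F'(1)=0. \tag{1.2}
$$

The constant $K$ measures the axial pressure gradient and is one of the unknowns. The parameter $R$ is half the wall Reynolds number $\mathrm{Re}=Va/\nu$; it is positive for suction and negative for injection. We say that a solution has *reverse flow* if $F'$ changes sign. The state of rest $F\equiv0$ is counted as a solution for $R=0$.

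The bifurcation diagram of (1.1)–(1.2) was computed by Terrill and Thomas [15]. There appear to be two solutions for $\mathrm{Re}<2.3$, none for $2.3<\mathrm{Re}<9.1$, and four for large $\mathrm{Re}$. Two of these four differ by exponentially small terms, which were studied formally by Terrill [14]. The gap has no counterpart in the channel, and it has motivated work on swirling [10] and on non-similar flows [2].

On the analytical side, the closest earlier work is that of Skalak and Wang [12]. They described the number and character of solutions, for both pipe and channel, through a classification of profiles by the signs of their derivatives. Such a classification does not by itself determine how many solutions of a given shape occur at a given $R$. For that, one needs the monotonicity of $R$ along the branches. Later rigorous work has mostly concerned the channel: uniqueness for injection is due to Shih [11], the existence of three solutions at large suction to Hastings, Lu, and MacGillivray [6] and to Hwang and Wang [7], and the asymptotics of the solution with reverse flow to Lu [9]. See also [4] for formal asymptotics and [5] for asymmetric channels. Recently, Li and Zhu [8] constructed a solution of (1.1) for an impermeable pipe with a slip condition. To our knowledge, neither the gap nor the exact multiplicities in the porous pipe have been established. Our main result is the following.

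**Theorem 1.1.** *There exist constants $R_\ast<R^\ast\le R^{\ast\ast}$ such that the following statements hold for the boundary value problem (1.1)–(1.2).*

1. *The solutions form three disjoint real-analytic curves $\mathcal B_1$, $\mathcal B_2$, and $\mathcal B_3$. At both ends of $\mathcal B_1$ we have $R\to-\infty$, and at both ends of $\mathcal B_2$ and of $\mathcal B_3$ we have $R\to+\infty$. The curve $\mathcal B_1$ has exactly one fold, while the other two have finitely many.*

2. *For every $R<R_\ast$ there are exactly two solutions, exactly one of which has reverse flow. They merge in a quadratic fold at $R=R_\ast$. The solution there is the only nonzero one with $F''(1)=0$. As $R\to-\infty$, both solutions satisfy $F/R\to\sin\frac{\pi x}2$ uniformly, with $F'(0)/R\to\frac\pi2$ and $F'(0)/R\to-\pi$, respectively.*

3. *There is no solution if and only if $R_\ast<R<R^\ast$. Moreover,*
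$$
2-\ln 3<R_\ast<\frac{10}7\qquad\text{and}\qquad R^\ast>2+\frac2{\sqrt3}.
$$
*In particular, no solution exists for $2.86\le \mathrm{Re}\le 6.30$.*

4. *There are at least two solutions for $R>R^\ast$, at least four for $R>R^{\ast\ast}$, and exactly four for all sufficiently large $R$. As $R\to\infty$, two of them satisfy $F/R\to x$ uniformly, with*
$$
F'(0)=R+1+o(1),\qquad F''(0)=\pm\frac{1+o(1)}{\sqrt{2e}}\,R^{7/2}e^{-R/2}. \tag{1.3}
$$
*The other two satisfy, uniformly on $[0,1]$ and with $A=-1$ and $A=2$, respectively,*
$$
F(x)=-\frac{R^2}{8\pi\ln R}\big(\sin\pi x+o(1)\big),\qquad F'(0)=\big(A+o(1)\big)\frac{R^2}{8\ln R}. \tag{1.4}
$$

The computations also suggest that $\mathcal B_2$ and $\mathcal B_3$ have only one fold each. We do not prove that statement, so on a bounded interval starting at $R^\ast$ our count is only a lower bound.

We treat three overlapping regions of the diagram separately. For $R\le2$, positivity properties of the variational equation give the complete picture. The gap follows from integral identities. At large $|R|$, the six ends of the curves are generated in pairs by three explicit solutions of (1.1). We track perturbations of these solutions through the relevant scaling regimes for complex values of the shooting parameter, so that Cauchy's estimates control the derivative of $R$. No step relies on numerical computation.

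Section 2 sets up the shooting problem and classifies its solutions. Section 3 resolves the singular limit in which fluid moves rapidly towards the axis. Theorem 1.1 is proved in Section 4, and Section 5 lists some remaining questions.

## 2. Shooting Formulation

We write

$$
u=F',\qquad \omega=F'',\qquad s=-F'''',\qquad A=F'(0),\qquad B=F''(0),
$$

so that $K=A^2+B$. Equation (1.1) with $F(0)=0$ is equivalent to

$$
\omega(x)=K+\int_0^1(F\omega-u^2)(\tau x)\,d\tau,\qquad u=A+\int_0^x\omega,\qquad F=\int_0^xu.
$$

The right-hand side defines a contraction in $\omega$ on a short interval, or on a small complex disc. Hence there is a unique local solution $F(x;A,B)$, and it is holomorphic in all its arguments. Away from $x=0$ the equation is regular.

The solutions obey the scaling law $F(\lambda x;A,B)=F(x;\lambda A,\lambda^2B)$. As is customary for this problem [12, 15], we use it to free the position of the wall. Every positive zero $X$ of $u$ gives the solution $x\mapsto F(Xx)$ of (1.1)–(1.2), with $R=F(X)$. For $B=0$ we have $F=Ax$, which contributes only the state of rest. The nonzero solutions thus correspond bijectively to the positive zeros of $u$ for data with $B\ne0$, taken modulo scaling. If the data depend on a parameter $p$ and the zero $X$ is simple, then

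$$
\frac{dR}{dp}=(\partial_pF)(X). \tag{2.1}
$$

Differentiating (1.1) once and twice gives

$$
xs=(2-F)\omega'+u\omega,\qquad xs'+(3-F)s=\omega^2. \tag{2.2}
$$

In particular $\omega'(0)=-AB/2$, and

$$
x^3w(x)s(x)=\int_0^xt^2w\,\omega^2\,dt,\qquad\text{where } w(x)=\exp\Big(-\int_0^x\frac{F(t)}t\,dt\Big). \tag{2.3}
$$

Wherever $H=2-F$ is nonzero, we may set $m=\omega/H$ and rewrite (2.2) as

$$
H''=-mH,\qquad m'=\frac{xs}{H^2},\qquad (xs)'+Hs=m^2H^2. \tag{2.4}
$$

Three explicit solutions will organize the diagram: $F=x$, $F=-x$, and

$$
F_S(x)=-x+3(1-e^{-x}),\qquad\text{for which }(A,B)=(2,-3).
$$

The last two are the meridional flows of the vortices of Burgers [3] and Sullivan [13].

### 2.1. Classification of profiles

The sign arguments in this subsection are in the spirit of [12]. The comparison with $F_S$ locates the exact threshold between cases (iii) and (iv) of Lemma 2.2.

**Lemma 2.1.** *Let $A$ and $B\neq0$ be real. Then $F$ exists on $[0,\infty)$, and $\omega$ is strictly concave. Moreover:*

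*(a) $u\omega>0$ at any positive zero of $\omega'$, and $(2-F)\omega'>0$ at any positive zero of $u$ or $\omega$;*

*(b) if $\omega\ge0$ somewhere, then $\omega\to-\infty$ as $x\to\infty$.*

*Proof.* By (2.3) we have $s>0$, which gives concavity. Statement (a) then follows from (2.2).

Suppose that the solution ceases to exist at $X<\infty$. By concavity, $F$ is bounded above and is monotone near $X$. If $F$ is bounded, then $u$ is integrable. The first equation in (2.2) is then a linear equation for $\omega$ with integrable coefficients near $X$, so the solution extends. If $F\to-\infty$, then near $X$ we have $H>0$ and $m$ increasing. Hence $H''\le CH$ there, and $H$ is bounded, a contradiction.

If (b) fails, then $\omega'>0$ throughout, and so $F\to+\infty$. By (2.2), $s$ is eventually increasing. This forces $\omega'\to-\infty$, again a contradiction. ∎

**Lemma 2.2.** *Up to scaling, exactly one of the following cases occurs for $B\ne0$.*

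*(i) $B>0$. Then $\omega$ has a single zero $x_b$, and $u(x_b)>0$. The function $u$ has a simple zero $x_+>x_b$. If $A<0$, it has one more zero $x_-<x_b$, which is simple. If $A\geq0$, it has no other positive zero.*

*(ii) $B<0$ and $A\le0$. Then $u$ has no positive zero.*

*(iii) $A=2$ and $B\le-3$. Then $\omega<0$, and $u$ has exactly one zero $x_1$.*

*(iv) $A=2$ and $-3<B<0$. Then $\omega$ has two simple zeros $x_a<x_b$, and $u(x_b)>0$. The function $u$ has a simple zero $x_+>x_b$. If $u(x_a)<0$, it has two further zeros $x_1<x_a<x_2$, both simple. If $u(x_a)=0$, it has one further zero, which is double. If $u(x_a)>0$, it has no further zero.*

*Proof.* In case (i), Lemma 2.1 shows that $u$ increases up to the only zero $x_b$ of $\omega$, and then decreases to $-\infty$. The inequality $u(x_b)>0$ is clear if $A\ge0$. If $A<0$, then $\omega'(0)>0$. Thus $\omega'$ vanishes in $(0,x_b)$, and $u>0$ at that point by Lemma 2.1(a).

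In case (ii), we have $\omega'(0)\le0$, so $\omega$ and $u$ are negative for $x>0$.

Now let $A=2$ and $B<0$. As long as $\omega<0$, the quotient $\ell=\omega'/\omega$ satisfies

$$
x\ell'+x\ell^2+(2-F)\ell+u=0,\qquad \ell(0)=-1. \tag{2.5}
$$

For $F_S$ we have $\ell\equiv-1$. Hence $d=\ell+1$ obeys

$$
xd'+\big(2-F+x(d-2)\big)d=-(u-u_S)-(F-F_S),\qquad \omega=Be^{-x}\exp\int_0^xd.
$$

While $\omega-\omega_S$ keeps the sign of $B+3$, the first equation shows that $d$ has the opposite sign. The second equation then shows that $\omega-\omega_S$ cannot vanish.

For $B\le-3$ we conclude that $\omega\le Be^{-x}$ on $[0,\infty)$, which proves (iii).

For $B>-3$ we obtain $\ell\le-1$ and $\omega\ge Be^{-x}$ as long as $\omega<0$. If $\omega$ never vanished, then $u$ and $F/x$ would tend to a limit $u_\infty\ge2+B>-1$. Equation (2.5) would give

$$
\ell'=-\ell\big(\ell-u_\infty+o(1)\big)+o(1)\le-c\,\ell^2
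$$

for large $x$, with some $c>0$, so that $\ell$ would blow up at a finite $x$. Thus $\omega$ has a first zero $x_a$. By Lemma 2.1, that zero is simple and is followed by a second one, $x_b$. Between them $\omega'$ vanishes, at a point where $u>0$. The remaining claims follow, because $u$ decreases on $[0,x_a]$, increases on $[x_a,x_b]$, and then decreases to $-\infty$. ∎

**Corollary 2.3.** *If $F$ solves (1.1) on $[0,\infty)$, with $F(0)=0$ and $F'$ bounded, then $F$ is linear or a rescaling of $F_S$.*

*Proof.* In cases (i), (ii), and (iv), we have seen that $u\to-\infty$. In case (iii) with $B<-3$, boundedness of $u$ would require $\omega'>0$ throughout, so that $-1\le\ell<0$. Since $u\le2+B(1-e^{-x})$, we have $u<-1$ and $2-F>x$ for large $x$. Then (2.5) gives $x\ell'>1$, which is incompatible with $\ell<0$. ∎

### 2.2. The variational equation

Let $\varphi=\partial_BF$, so that $\varphi(0)=\varphi'(0)=0$ and $\varphi''(0)=1$. Both $\varphi$ and $\varphi'$ are positive for $x>0$ as long as $\varphi''$ stays positive.

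**Lemma 2.4.** *(a) If $\omega<0<\omega'$ on $[0,X)$, then $\varphi''>0$ on $[0,X]$, and $\mathcal W=x^2w(\omega'\varphi''-\omega\varphi''')$ is strictly increasing there.*

*(b) If $\varphi''>0$ on $[0,X_0]$, where $X_0\ge0$, and if $u\le0\le\omega$ on $[X_0,X]$, then $\varphi''>0$ on $[0,X]$.*

*Proof.* Linearizing the first equation in (2.2), we find

$$
x\varphi''''+(2-F)\varphi'''+u\varphi''=\varphi\omega'-\varphi'\omega.
$$

The function $\omega$ solves the corresponding homogeneous equation for $\varphi''$. Therefore

$$
\mathcal W'=-xw\,\omega\,(\varphi\omega'-\varphi'\omega),\qquad \Big(\frac{\varphi''}{|\omega|}\Big)'=\frac{\mathcal W}{x^2w\,\omega^2}
$$

on $(0,X)$. While $\varphi''>0$, both right-hand sides are positive. Hence $\varphi''\ge|\omega|/|B|$ on $[0,X]$. If $\omega(X)=0$, then $\varphi''(X)>0$ follows from $\mathcal W(X)>0$. This proves (a).

For (b), we linearize (1.1) itself and use $\partial_BK=1$, which gives

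$$
(xw\varphi'')'=w\,(1-2u\varphi'+\omega\varphi).
$$

The right-hand side is positive on $[X_0,X]$ while $\varphi''>0$, so $\varphi''$ cannot reach zero. ∎

## 3. Desingularization of the Inflow Regime

In this section, $F_0$ denotes either $-x$ or $F_S$, with data $(A,B_0)=(-1,0)$ or $(2,-3)$. We study $F(x;A,B_0+\theta)$ for small complex $\theta$.

When $H$ is large and positive, $s$ is a rapidly attracted variable in (2.4), and $m$ is almost constant. We first show that $m$ settles at a value proportional to $\theta$ in a viscous core. We then follow the resulting oscillation of $H$ on an outer scale, until the attraction weakens near $H=0$. The letters $C$ and $c$ denote positive constants that are independent of the small parameters and may change from line to line.

### 3.1. The core

Quantities with subscript $0$ belong to $F_0$; thus $H_0=x+2$ or $H_0=x-1+3e^{-x}$. We write $\rho=|x|$, and we fix a sector $\Sigma=\{|\arg x|\le\gamma\}$ so thin that, for some $c_0>0$,

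$$
\operatorname{Re}H_0\ge2c_0(1+\rho)\qquad\text{and}\qquad|m_0|+|s_0|+|\omega_0|\le Ce^{-\rho/2}\quad\text{on }\Sigma.
$$

**Lemma 3.1.** *There exist $c_1>0$ and $\kappa>0$ such that $F$ continues holomorphically to all $(x,\theta)$ with $x\in\Sigma$ and $|\theta|(1+\rho)^2\le c_1$. There,*

$$
|H-H_0|+|H'-H_0'|\le C|\theta|(1+\rho)^3,\qquad |s|\le C\big(e^{-c\rho}+|\theta|^2(1+\rho)\big),
$$

$$
|m-\kappa\theta|\le C\big(e^{-c\rho}+|\theta|^2(1+\rho)^2\big).
$$

*Proof.* We work along a ray in $\Sigma$, and we mark differences from the unperturbed quantities by a tilde. Let $D(\rho)$ be the maximum of $|\tilde m|$ on the segment $[0,x]$, so that $D(0)=|\theta|/2$. We argue for as long as

$$
(1+\rho)^2D(\rho)\le c_2, \tag{3.1}
$$

where $c_2\le1$ is a small constant. The constants below do not depend on $c_2$.

We have $\tilde H''+m\tilde H=-\tilde mH_0$ with zero initial data, and (3.1) gives $\int_0^\rho t|m|\,dt\le C$. Gronwall's inequality, applied to the running maximum of $|\tilde H'|$, yields

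$$
|\tilde H'|\le CD(1+\rho)^2,\qquad|\tilde H|\le CD(1+\rho)^3.
$$

For small $c_2$ it follows that $\operatorname{Re}H\ge c_0(1+\rho)$, and that $|\tilde\omega|=|\tilde mH+m_0\tilde H|\le CD(1+\rho)$. Next,

$$
(x\tilde s)'+H\tilde s=-s_0\tilde H+\tilde\omega(2\omega_0+\tilde\omega).
$$

Variation of constants gives

$$
|\tilde s|\le\frac C\rho\int_0^\rho e^{-c_0(\rho-t)}\big(De^{-t/4}+D^2(1+t)^2\big)\,dt\le C\big(De^{-c\rho}+D^2(1+\rho)\big).
$$

Since $\tilde m'=x\tilde sH^{-2}+xs_0(H^{-2}-H_0^{-2})$, we obtain

$$
|\tilde m'|\le C(De^{-c\rho}+D^2)\le C\big(e^{-c\rho}+(1+\rho)^{-2}\big)D. \tag{3.2}
$$

The coefficient of $D$ is integrable, so $D\le C|\theta|$. For small $c_1$, the inequality (3.1) therefore stays strict in the whole range considered. This proves the continuation and the first two estimates.

For fixed $x$, the function $\tilde m/\theta$ is holomorphic and bounded by $C$ on the disc $|\theta|<c_1(1+\rho)^{-2}$. Hence

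$$
\tilde m=\theta m_1(x)+O\big(|\theta|^2(1+\rho)^2\big),\qquad m_1=\frac{\varphi''}{H_0}+\frac{\omega_0\varphi}{H_0^2},
$$

where $\varphi$ is evaluated at $\theta=0$. By (3.2), $|m_1'|\le Ce^{-c\rho}$ on $\Sigma$. Thus $m_1=\kappa+O(e^{-c\rho})$ on $\Sigma$ for a real constant $\kappa$.

It remains to show that $\kappa>0$. For $F_0=-x$ we have $\varphi''=1+x/2$, so $\kappa=1/2$. For $F_0=F_S$, Lemma 2.4(a) gives

$$
3x^2we^{-x}(\varphi''+\varphi''')\ge c\qquad\text{for real }x\ge1.
$$

As $w\le Cx^{-3}e^x$ there, we find $\varphi''+\varphi'''\ge cx$, and so $\varphi''\ge cx$ for large $x$. Since $\varphi=O(x^3)$, we conclude that $\kappa=\lim\varphi''/H_0>0$. ∎

### 3.2. The outer regime

For small $\varepsilon_0>0$ and complex $\zeta$ with $|\zeta|\le1$, we set

$$
\Lambda=\ln\frac1{\varepsilon_0},\qquad\varepsilon=\frac{\varepsilon_0}{1+\zeta/\Lambda},\qquad\theta=\frac{\varepsilon^2}\kappa. \tag{3.3}
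$$

Every small positive $\theta$ is obtained with $\zeta=0$. We introduce the real variable $y=\varepsilon x\ge0$, together with

$$
h=\varepsilon H,\qquad\mu=m/\varepsilon^2,\qquad\sigma=s/\varepsilon^3.
$$

With primes now denoting $y$-derivatives, we have $\sigma=h''''$, and (2.4) becomes

$$
h''=-\mu h,\qquad\mu'=\frac{\varepsilon y\sigma}{h^2},\qquad\varepsilon y\sigma'+(\varepsilon+h)\sigma=(h'')^2. \tag{3.4}
$$

Let $\delta=\sqrt{\pi\varepsilon_0}$, and let $T$ be the large root of

$$
\delta^4e^{T^2/2}=T^3,\qquad\text{so that}\quad T^2=(4+o(1))\Lambda. \tag{3.5}
$$

Finally, put $y_1=\varepsilon_0\Lambda^2$ and $y_2=\pi-\delta T$. All error terms below are uniform in $\zeta$ as $\varepsilon_0\to0$.

**Lemma 3.2.** *The solution exists on $[0,y_2]$, is holomorphic in $\zeta$, and satisfies $h=\sin y+O(\varepsilon_0\Lambda)$. On $[y_1,y_2]$,*

$$
h^{(k)}(y)=\sin^{(k)}(y)+O(\varepsilon_0\Lambda)\quad(0\le k\le3),\qquad|\sigma|\le C\sin y.
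$$

*Proof.* Lemma 3.1 applies for $y\le y_1$, where it gives $h=y+O(\varepsilon_0)$. At $y_1$ we have $\rho\sim\Lambda^2$, so $e^{-c\rho}$ is smaller than any power of $\varepsilon_0$. Thus, at $y_1$,

$$
h=\sin y_1+O(\varepsilon_0),\quad h'=\cos y_1+O(\varepsilon_0),\quad\mu=1+O(\varepsilon_0),\quad|\sigma|<M\sin y_1,
$$

for some constant $M\ge8$.

We continue the solution in $[y_1,y_2]$ for as long as $|\mu-1|\le\varepsilon_0\Lambda^{3/2}$. By the first equation in (3.4),

$$
|h-\sin y|+|h'-\cos y|\le C\big(\varepsilon_0+\sup|\mu-1|\big). \tag{3.6}
$$

Since $\sin y\ge\varepsilon_0\Lambda^2/2$, this implies $h=(1+o(1))\sin y$. The third equation then gives

$$
y|\sigma|'\le-\frac{\sin y}{2\varepsilon_0}\big(|\sigma|-4\sin y\big).
$$

At a point where $|\sigma|=M\sin y$, it follows that

$$
|\sigma|'\le-\frac{M\sin^2y}{4\pi\varepsilon_0}<M\cos y.
$$

The last inequality is obvious for $y\le\pi/2$. For $\pi/2\le y\le y_2$ it holds because $\sin^2y\ge\pi\varepsilon_0T^2/2$. Consequently, $|\sigma|\le M\sin y$ persists.

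The second equation in (3.4) now yields $|\mu'|\le C\varepsilon_0y/\sin y$, and hence $|\mu-1|\le C\varepsilon_0\Lambda$. This improves the assumed bound, so the continuation reaches $y_2$. The estimates follow from (3.6), from $h''=-\mu h$, and from $h'''=-\mu h'-\varepsilon y\sigma/h$. ∎

## 4. Resolution of the Bifurcation Diagram – Proof of Theorem 1.1

**Definition 4.1.** With the notation of Lemma 2.2, a solution of (1.1)–(1.2) is of

- *type I* if it arises from $x_-$ or $x_1$, or if it is the state of rest;
- *type II* if it arises from $x_2$;
- *type III* if it arises from $x_+$.

A double zero is regarded as $x_1=x_2$.

Solutions of type I have no reverse flow, whereas those of type II do, unless $x_1=x_2$. We have $\omega'>0$ on each of $[0,x_-]$, $[0,x_1]$, and $[0,x_2]$. For the first two intervals this follows from Lemma 2.1(a), since $\omega'(0)>0$ and $u\omega\le0$ on them. For the third, $\omega'>0$ on $[0,x_a]$ by concavity, and $u\omega\le0$ on $[x_a,x_2]$. In contrast, $\omega'(x_+)<0$. Lemma 2.1(a) therefore shows that

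$$
R<2\ \text{ for types I and II},\qquad R>2\ \text{ for type III}.
$$

We cover the diagram by the regions

$$
\mathcal R_1=\{R\le2\},\qquad\mathcal R_2=\Big\{\tfrac{10}7\le R\le2+\tfrac2{\sqrt3}\Big\},\qquad\mathcal R_3=\{R\ge2\}.
$$

### 4.1. Region $\mathcal R_1$

**Proposition 4.2.** *The solutions of types I and II form a single analytic curve $\mathcal B_1$. Along it, $R$ has exactly one critical point, which is a nondegenerate maximum with value $R_\ast>2-\ln3$. At both ends, $R\to-\infty$, with the asymptotics in part 2 of Theorem 1.1.*

*Proof.* We normalize $A=-1$ when considering $x_-$, and $A=2$ otherwise. Lemma 2.4(b) applies on $[0,x_-]$. Lemma 2.4(a) applies on $[0,x_1]$ and on $[0,x_a]$, after which part (b) applies on $[x_a,x_2]$. In view of (2.1), we obtain

$$
\frac{dR}{dB}>0\quad\text{along each of the simple zeros }x_-,\ x_1,\ x_2. \tag{4.1}
$$

Consider $q(B)=u(x_a)$ for $B\in(-3,0)$. Since $\omega(x_a)=0$, we have $q'=\varphi'(x_a)>0$. As $B\to0$, we have $F\to2x$ and $\omega/B\to1-x$ locally uniformly, so $x_a\to1$ and $q\to2$. For $B$ near $-3$, closeness to $F_S$ gives $\omega<0$ on $[0,2]$ and $u(2)<0$, whence $q<0$. Thus $q$ has a unique zero $B_c$. The zero $x_1$ exists precisely for $B\le B_c$, and $x_2$ exists precisely for $-3<B\le B_c$.

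Let $x_c$ be the double zero at $B=B_c$, and let $R_\ast=F(x_c)$. At that point $\partial_Bu=\varphi'>0$ and $u''=\omega'>0$. Nearby, the zero set of $u$ is therefore an analytic curve

$$
B=B_c-k(x-x_c)^2+O(|x-x_c|^3),\qquad k>0.
$$

Along it, $R=R_\ast-k\varphi(x_c)(x-x_c)^2+O(|x-x_c|^3)$. Hence the branches of $x_1$ and $x_2$ join in a quadratic fold. By (4.1), $R_\ast>F_S(\ln3)=2-\ln3$.

Next, let $B\to+\infty$ along $x_-$, or $B\to-\infty$ along $x_1$. After rescaling, these limits read $B=\pm1$ and $A\to0^\mp$, and the zero in question tends to $0$. The corresponding solutions of (1.1)–(1.2) thus converge to $F\equiv0$. The map $(A,B)\mapsto(F(1),F'(1))$ has the invertible linearization $(A+B/2,\,A+B)$ at the origin. The two branches therefore join analytically at the state of rest, with $R$ as a local parameter.

The remaining ends are $B\to0^+$ along $x_-$ and $B\to-3^+$ along $x_2$. Both are covered by Lemma 3.2 with $\zeta=0$. The function $h'$ has a zero $y_\ast=\pi/2+O(\varepsilon_0\Lambda)$, at which

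$$
R=2-\frac{h(y_\ast)}{\varepsilon_0}=-\frac1{\varepsilon_0}+O(\Lambda).
$$

Since $R<0$, that zero corresponds to $x_-$ or to $x_2$, respectively. The associated solution of (1.1)–(1.2) is $2-h(y_\ast x)/\varepsilon_0$, and its derivative at the axis is $Ay_\ast/\varepsilon_0$. The asymptotics follow. ∎

**Remark 4.3.** The slip problem in [8] is (1.1) with $F(0)=F(1)=F''(1)=0$. The nonzero solution constructed there is unique. Indeed, $F(x_b)>2$ by Lemma 2.1(a), so the wall must correspond to $x_a$. The condition $F(x_a)=0$ then forces $B\in(-3,B_c)$. On that interval, $\frac{d}{dB}F(x_a)=(\varphi-u\varphi''/\omega')(x_a)>0$.

### 4.2. Region $\mathcal R_2$

**Proposition 4.4.** *We have $R_\ast<10/7$, and every solution of type III has $R>2+2/\sqrt3$. Hence $\mathcal R_2$ contains no solutions.*

*Proof.* We scale all solutions so that the wall is at $x=1$.

At the fold, $u(1)=\omega(1)=0$ and $u>0$ on $[0,1)$. Multiplying (1.1) by $1-2x$ and integrating by parts, we find

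$$
\int_0^1(1-2x)u^2\,dx=R_\ast+\tfrac12R_\ast^2. \tag{4.2}
$$

Since $u''$ is strictly decreasing, so is the positive function

$$
Q(x)=\frac{u(x)}{(1-x)^2}=\int_0^1(1-\tau)\,u''\big(1-\tau(1-x)\big)\,d\tau.
$$

We use Chebyshev's integral inequality twice: for $1-2x$ and $Q^2$ with the probability density $5(1-x)^4$, and for $(1-x)^2$ and $Q$ with the density $3(1-x)^2$. This gives

$$
\int_0^1(1-2x)u^2>\frac23\int_0^1u^2\qquad\text{and}\qquad\int_0^1(1-x)^2u\ge\frac35R_\ast.
$$

By the Cauchy–Schwarz inequality, the second bound implies $\int_0^1u^2\ge\frac95R_\ast^2$. Then (4.2) yields $R_\ast+\frac12R_\ast^2>\frac65R_\ast^2$, that is, $R_\ast<10/7$.

Now consider a solution of type III. In cases (i) and (iv) of Lemma 2.2 we have $K=A^2+B>0$, and this sign is unaffected by scaling. Write $F_b=F(x_b)$, $u_b=u(x_b)>0$, and $L=1-x_b$. Since $\omega'(x_b)<0$, Lemma 2.1(a) gives $F_b>2$, and (1.1) gives $K<u_b^2$. Integration of (1.1) over $[0,x_b]$ shows that

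$$
\frac{2F_b^2}{x_b}\le2\int_0^{x_b}u^2=Kx_b+F_bu_b<x_bu_b^2+F_bu_b.
$$

Thus $(2F_b+x_bu_b)(F_b-x_bu_b)<0$, and so $x_bu_b>F_b>2$.

On $[x_b,1]$, the parabola $u_b\big(1-(x-x_b)^2/L^2\big)$ interpolates $u$ doubly at $x_b$ and simply at $1$. As $u'''<0$, it lies below $u$. Consequently,

$$
R-2>\frac23u_bL>\frac43\,\frac L{x_b}. \tag{4.3}
$$

On the other hand, concavity gives $\omega'(1)\le\omega(1)/L<0$. Evaluating (1.1) at the wall, we find

$$
0<K=\omega'(1)+(1-R)\omega(1)\le|\omega(1)|\Big(R-1-\frac1L\Big).
$$

Hence $R-2>x_b/L$. Multiplying this by (4.3), we obtain $(R-2)^2>4/3$. ∎

### 4.3. Region $\mathcal R_3$

As $x_+$ is always a simple zero, the solutions of type III form two analytic curves,

$$
\mathcal B_2:\ B=1,\ A\in\mathbb R\qquad\text{and}\qquad\mathcal B_3:\ A=2,\ B\in(-3,0).
$$

After rescaling, their four ends are as follows.

| End | Data $(A,B)$ | Limit | Limiting solution |
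|---|---|---|---|
| $\mathcal B_2$, $A\to+\infty$ | $(1,\theta)$ | $\theta\to0^+$ | $x$ |
| $\mathcal B_3$, $B\to0$ | $(1,\theta)$ | $\theta\to0^-$ | $x$ |
| $\mathcal B_2$, $A\to-\infty$ | $(-1,\theta)$ | $\theta\to0^+$ | $-x$ |
| $\mathcal B_3$, $B\to-3$ | $(2,-3+\theta)$ | $\theta\to0^+$ | $F_S$ |

**Proposition 4.5.** *At each of the four ends, $R\to\infty$, and $dR/d\theta\ne0$ for small $|\theta|$. The expansions (1.3) hold at the first two ends, and (1.4) holds at the last two.*

We prove the proposition in two parts. In both, the wall is located where an exponentially growing mode of (2.2) cancels the axial velocity.

#### 4.3.1. Perturbation of the outflow solution

Let $A=1$ and $B=\theta=\theta_0(1+\zeta)$, where $\theta_0\ne0$ is small and real, and $|\zeta|\le\frac12$. Put $W(x)=(1+x)^{-3}e^x$, and let $X$ be the large root of $\theta_0^2W(X)=1$. If $J$ denotes integration from $0$, then

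$$
F=x+\theta\Big(\frac{x^2}2-\frac{x^3}{12}\Big)-J^4s,\qquad\omega=\theta\Big(1-\frac x2\Big)-J^2s. \tag{4.4}
$$

We continue the solution in $[0,X]$ for as long as $|s|\le M\theta_0^2W$, with $M$ a large constant. For $k\le4$ we have $J^kW\le CW$. Also,

$$
\int_0^X\frac{J^4W}t\,dt+\int_0^Xt^2e^{-t}W^2\,dt\le C\,\frac{W(X)}X.
$$

Since $|\theta_0|X^3\to0$, it follows for fixed $M$ that

$$
w=(1+o(1))e^{-x}\qquad\text{and}\qquad\int_0^xt^2e^{-t}|J^2s|^2\,dt=o(\theta_0^2)\min(1,x^3).
$$

We insert these estimates into (2.3), and bound the cross term in $\omega^2$ by the Cauchy–Schwarz inequality. The result is

$$
s(x)=\theta^2x^{-3}e^x\Big[\int_0^xt^2e^{-t}\Big(1-\frac t2\Big)^2dt+o(1)\min(1,x^3)\Big]. \tag{4.5}
$$

For small $\theta_0$ this gives $|s|\le C\theta_0^2W$, with $C$ independent of $M$. Taking $M>C$, we see that the solution exists on $[0,X]$, is holomorphic in $\zeta$, and satisfies (4.5) there.

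The integral in (4.5) tends to $2$ as $x\to\infty$. Thus $s=(2+o(1))\theta^2W$ on $[X/2,X]$. The contribution of $[0,X/2]$ to $J^ks$ is $o(1)$, and $W'/W\to1$. Hence, for $x=X-\tau$ with $0\le\tau\le2$, (4.4) gives

$$
F=x-2(1+\zeta)^2e^{-\tau}+o(1),\qquad u=1-2(1+\zeta)^2e^{-\tau}+o(1), \tag{4.6}
$$

uniformly in $\tau$ and $\zeta$.

For $\zeta=0$, the function $u$ has a zero at $\tau=\ln2+o(1)$. Since $F>2$ there, that zero is $x_+$. Therefore

$$
R=x_+-1+o(1)\qquad\text{and}\qquad2\theta_0^2\,x_+^{-3}e^{x_+}\to1.
$$

The corresponding solution of (1.1)–(1.2) has data $(x_+,\theta_0x_+^2)$, which proves (1.3). The uniform convergence of $F/R$ follows from $F=x+O(1)$ on $[0,X]$. Finally, by Cauchy's estimates, (4.6) may be differentiated with respect to $\zeta$ at $\zeta=0$. Equation (2.1) then gives $\theta_0\,dR/d\theta=-2+o(1)\ne0$.

#### 4.3.2. Passage through the turning point

For the last two ends we return to the setting of Section 3.2, with $\delta$ and $T$ as in (3.5). Near $y=\pi$, the fast variable $\sigma$ changes from being attracted to being repelled. We magnify that point by setting

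$$
y=\pi+\delta t,\qquad g=-h/\delta,\qquad S=\delta^3\sigma,\qquad-T\le t\le T.
$$

With primes denoting $t$-derivatives, the last equation in (3.4) becomes

$$
g''''=-S,\qquad S'=\Big(\alpha g-\frac\delta y\Big)S+\alpha(g'')^2,\qquad\alpha=\frac{\pi\alpha_0}y,\quad\alpha_0=1+\frac\zeta\Lambda. \tag{4.7}
$$

This system is regular at $g=0$. Let $J$ now denote integration from $-T$. We write $g=P-J^4S$, where $P$ is the cubic Taylor polynomial of $g$ at $-T$. By Lemma 3.2, we have $|S(-T)|\le C\delta^4T$ and, for $|t|\le T$,

$$
P=t+O(\delta\Lambda),\qquad P'=1+O(\delta\Lambda),\qquad P''=-\delta^2t+O(\delta^3\Lambda). \tag{4.8}
$$

Let $E(t)=1+|t|$ for $t\le0$, and $E(t)=e^{t^2/2}$ for $t\ge0$. We continue the solution for as long as $|S|\le M\delta^4E$, with $M$ a large constant. Then, with $t_+=\max(t,0)$,

$$
J^k|S|(t)\le CM\delta^4\big(T^{k+1}+(1+t_+)^{-k}e^{t_+^2/2}\big),\qquad1\le k\le5. \tag{4.9}
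$$

By (3.5), the bound for $k=5$ is $O(MT^{-2})$. Hence, for fixed $M$, the coefficient $\alpha g-\delta/y$ has a primitive of the form

$$
\Psi(t)=\tfrac12\alpha_0t^2+o(1).
$$

Since $T^2/\Lambda$ is bounded, we have $|e^{\pm\Psi}|\le Ce^{\pm t^2/2}$.

Next, we write $g''=\delta^2(-t+\eta)$. By (4.8) and (4.9) with $k=2$, we have $\eta=o(1)$ uniformly for $t\le0$. For $t\ge0$,

$$
\int_0^te^{-\xi^2/2}|\eta|^2\,d\xi\le o(1)+CM^2\delta^4\int_0^T\frac{e^{\xi^2/2}}{(1+\xi)^4}\,d\xi=o(1).
$$

Variation of constants in (4.7) gives

$$
S(t)=e^{\Psi(t)}\Big[e^{-\Psi(-T)}S(-T)+\delta^4\int_{-T}^t\alpha\,e^{-\Psi}(\xi-\eta)^2\,d\xi\Big]. \tag{4.10}
$$

For small $\varepsilon_0$, the preceding estimates imply

$$
|S(t)|\le C\delta^4e^{t^2/2}\Big[Te^{-T^2/2}+\int_{-\infty}^t(1+\xi^2)e^{-\xi^2/2}\,d\xi\Big]\le C\delta^4E(t),
$$

with $C$ independent of $M$. Taking $M>C$, we conclude that the solution exists on $[-T,T]$ and is holomorphic in $\zeta$.

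For $t\ge T/2$, the integral in (4.10) tends to $\int_{\mathbb R}\xi^2e^{-\xi^2/2}\,d\xi=\sqrt{2\pi}$. Thus

$$
S(t)=\big(\sqrt{2\pi}+o(1)\big)\,\delta^4e^{\alpha_0t^2/2}\qquad\text{on }[T/2,T].
$$

Now let $t=T-\tau/T$, with $0\le\tau\le2$. By (3.5), $\delta^4e^{\alpha_0t^2/2}=T^3(e^{2\zeta-\tau}+o(1))$. Each integration of $S$ up to such a point contributes a factor $(1+o(1))/T$, and the contribution of $[-T,T/2]$ is negligible. Hence, uniformly in $\tau$ and $\zeta$,

$$
g'=1-\sqrt{2\pi}\,e^{2\zeta-\tau}+o(1),\qquad g=t-\frac{\sqrt{2\pi}\,e^{2\zeta-\tau}+o(1)}T. \tag{4.11}
$$

In the original variables, we have

$$
F=2+\frac\pi\delta\Big(1+\frac\zeta\Lambda\Big)g. \tag{4.12}
$$

For $\zeta=0$, the function $g'$ has a zero at $\tau=\ln\sqrt{2\pi}+o(1)$, which lies in $(0,2)$. Since $F>2$ there, that zero corresponds to $x_+$. It follows that $\varepsilon_0x_+\to\pi$, and that

$$
R=(1+o(1))\frac{\pi T}\delta=(2+o(1))\sqrt{\frac{\pi\Lambda}{\varepsilon_0}},\qquad\text{whence}\quad\frac1{\varepsilon_0}=(1+o(1))\frac{R^2}{8\pi\ln R}.
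$$

Together with Lemma 3.2 and the bound $h=O(\delta T)$ for $|t|\le T$, this proves (1.4).

Finally, we differentiate (4.12) with respect to $\zeta$ at fixed $t$. The point $x=y/\varepsilon$ moves with $\zeta$, but this has no effect at a zero of $u$. By (2.1), the derivative therefore equals $dR/d\zeta$. Cauchy's estimates, applied to (4.11), give $\partial_\zeta g=-(2+o(1))/T$ at the zero. Using $T/\Lambda=(4+o(1))/T$, we obtain

$$
\frac{dR}{d\zeta}\Big|_{\zeta=0}=\frac\pi\delta\Big(\frac g\Lambda+\partial_\zeta g\Big)=\frac\pi{\delta T}\big(4-2+o(1)\big)>0.
$$

By (3.3), this means that $dR/d\theta<0$. The proof of Proposition 4.5 is complete. ∎

**Remark 4.6.** The logarithm in (1.4) comes from a delayed loss of stability. The fast mode has size $\delta^4$ at the turning point, and it becomes significant only at $t\approx2\sqrt\Lambda$. The same layer structure is known for the channel [4, 9].

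### 4.4. Conclusion of the proof

By Lemma 2.2, every solution lies on one of $\mathcal B_1$, $\mathcal B_2$, and $\mathcal B_3$. Along the last two curves, $R$ is an analytic function of the parameter. By Proposition 4.5, it tends to $\infty$ at both ends, with nonzero derivative near each end. On each curve, $R$ therefore has finitely many critical points and attains a minimum. It takes every larger value at least twice, and every sufficiently large value exactly twice.

Let $R^\ast\le R^{\ast\ast}$ be the two minima. By Proposition 4.2, the range of $R$ on $\mathcal B_1$ is $(-\infty,R_\ast]$, and each value below $R_\ast$ is taken once by a solution of type I and once by a solution of type II. A nonzero solution with $F''(1)=0$ corresponds to a double zero of $u$, which occurs only at the fold. The bounds on $R_\ast$ and $R^\ast$ are given by Propositions 4.2 and 4.4, and the asymptotics by Propositions 4.2 and 4.5. This proves Theorem 1.1. ∎

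## 5. Discussion and Outlook

Theorem 1.1 confirms the gap and the multiplicities found numerically in [15], for all $R<R^\ast$ and for all large $R$. It also rules out further branches, including closed ones that numerical continuation could miss. The branch through Poiseuille flow turns back exactly when the wall shear vanishes, and the six unbounded ends of the diagram come from the three nonzero solutions in Corollary 2.3.

The uniqueness of the folds on $\mathcal B_2$ and $\mathcal B_3$ remains open. Lemma 2.4 does not reach as far as $x_+$, and $\varphi(x_+)$ does change sign along these curves. With explicit constants in Proposition 4.5, the question would reduce to a compact parameter interval, on which validated numerics could be used.

Our nonexistence result concerns similarity solutions without swirl. It would be of interest to prove that swirling solutions of the kind proposed by Prager [10] exist throughout the gap. We also expect that the estimates in Section 4.3 can be adapted to count the solutions of the channel problem at large suction.

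## References

[1] A. S. Berman, *Laminar flow in channels with porous walls*, J. Appl. Phys., 24 (1953), pp. 1232–1235.

[2] J. F. Brady, *Flow development in a porous channel and tube*, Phys. Fluids, 27 (1984), pp. 1061–1067.

[3] J. M. Burgers, *A mathematical model illustrating the theory of turbulence*, Adv. Appl. Mech., 1 (1948), pp. 171–199.

[4] S. M. Cox and A. C. King, *On the asymptotic solution of a high-order nonlinear ordinary differential equation*, Proc. R. Soc. Lond. A, 453 (1997), pp. 711–728.

[5] H. Guo, C. Gui, P. Lin, and M. Zhao, *Multiple solutions and their asymptotics for laminar flows through a porous channel with different permeabilities*, arXiv:1804.05887.

[6] S. P. Hastings, C. Lu, and A. D. MacGillivray, *A boundary value problem with multiple solutions from the theory of laminar flow*, SIAM J. Math. Anal., 23 (1992), pp. 201–208.

[7] T.-W. Hwang and C.-A. Wang, *On multiple solutions for Berman's problem*, Proc. Roy. Soc. Edinburgh Sect. A, 121 (1992), pp. 219–230.

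[8] Z. Li and L. Zhu, *Sharpness of the sublinear growth condition for steady Navier–Stokes flow in a circular pipe*, arXiv:2612.48307.

[9] C. Lu, *On the asymptotic solution of laminar channel flow with large suction*, SIAM J. Math. Anal., 28 (1997), pp. 1113–1134.

[10] S. Prager, *Spiral flow in a stationary porous pipe*, Phys. Fluids, 7 (1964), pp. 907–908.

[11] K.-G. Shih, *On the existence of solutions of an equation arising in the theory of laminar flow in a uniformly porous channel with injection*, SIAM J. Appl. Math., 47 (1987), pp. 526–533.

[12] F. M. Skalak and C.-Y. Wang, *On the nonunique solutions of laminar flow through a porous tube or channel*, SIAM J. Appl. Math., 34 (1978), pp. 535–544.

[13] R. D. Sullivan, *A two-cell vortex solution of the Navier–Stokes equations*, J. Aerospace Sci., 26 (1959), pp. 767–768.

[14] R. M. Terrill, *On some exponentially small terms arising in flow through a porous pipe*, Quart. J. Mech. Appl. Math., 26 (1973), pp. 347–354.

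[15] R. M. Terrill and P. W. Thomas, *On laminar flow through a uniformly porous pipe*, Appl. Sci. Res., 21 (1969), pp. 37–67.

[16] S. W. Yuan and A. B. Finkelstein, *Laminar pipe flow with injection and suction through a porous wall*, Trans. ASME, 78 (1956), pp. 719–724.
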